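# The pressure of the lattice dipole gas, by folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimock proved by a renormalization group analysis that the pressure of the lattice dipole gas has an infinite volume limit when the activity $z$ is small and an auxiliary dielectric constant $\varepsilon$ is suitably tuned. We give a short elementary proof, valid for every real $z$ and every $\varepsilon>0$. We fold the field into an interval $[0,R]$ with a zigzag map. Since the interaction is even, this changes the pressure by $O(R^{-1}\log R)$. For a bounded field, the existence of the pressure follows by tiling.

## 1. The result

Let $d\ge3$. The lattice Coulomb potential is
$$
C(x)=\int_{[-\pi,\pi]^d}\frac{e^{i\xi\cdot x}}{\lambda(\xi)}\,\frac{d\xi}{(2\pi)^d},
\qquad \lambda(\xi)=\sum_{j=1}^d|e^{i\xi_j}-1|^2 .
$$
For $\varepsilon>0$, let $\mu_{C/\varepsilon}$ be the law of the centered Gaussian field on $\mathbb Z^d$ with covariance $\varepsilon^{-1}C(x-y)$. Let $D\phi(x)\in\mathbb R^{2d}$ be the vector of differences $\phi(x\pm e_j)-\phi(x)$. For finite $\Lambda\subset\mathbb Z^d$ and a bounded Borel function $g:\mathbb R^{2d}\to\mathbb R$, put
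$$
V(\phi)=\frac14\sum_{x\in\Lambda}|D\phi(x)|^2,\qquad
G(\phi)=\sum_{x\in\Lambda}g(D\phi(x)),
$$
$$
Z_\Lambda(g,\varepsilon)=
\frac{\int e^{G-(1-\varepsilon)V}\,d\mu_{C/\varepsilon}}
{\int e^{-(1-\varepsilon)V}\,d\mu_{C/\varepsilon}}. \tag{1}
$$
The dipole gas with real activity $z$ is the case
$$
g(D\phi(x))=2z\int_{\mathbb S^{d-1}}\cos\big(p\cdot\partial\phi(x)\big)\,dp . \tag{2}
$$
This $g$ is bounded and even, whether $\partial$ is read as a forward, backward or symmetric difference.

Let $\partial\Lambda$ be the set of sites outside $\Lambda$ with a neighbor in $\Lambda$.

**Theorem.** *Let $g$ be bounded, Borel and even: $g(-v)=g(v)$. There is a real number $P(g)$ such that*
$$
\lim_{n\to\infty}|\Lambda_n|^{-1}\log Z_{\Lambda_n}(g,\varepsilon)=P(g)
$$
*for every $\varepsilon>0$ and every sequence of nonempty finite connected sets $\Lambda_n$ with $|\partial\Lambda_n|/|\Lambda_n|\to0$.*

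### Previous results

Dimock's main theorem [3, Theorem 1] concerns (1) and (2) on cubes of side $L^N$. It states that for $|z|$ sufficiently small there is an $\varepsilon(z)$ close to $1$ for which the limit exists. The proof uses a finite range decomposition of $C$, the Brydges–Slade polymer renormalization group with added boundary estimates, and a stable manifold theorem. Le [8] extended this analysis to correlation functions. Shen [10] developed another renormalization group for the model on a torus.

For the physical gas ($z>0$, $\varepsilon=1$), the thermodynamic limit had been obtained by Fröhlich and Park [4]; see also Fröhlich and Spencer [5]. They use correlation inequalities, which need the sign of $z$ but not its smallness.

For general non-convex gradient fields with clamped affine boundary values, the free energy exists by subadditivity; see Kotecký and Luckhaus [7], and the related theory of Sheffield [9]. In (1) the boundary values are not clamped, and this is the difficulty. In [7], changes of boundary condition are handled by an interpolation lemma within a large deviation theory.

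### What is new

The theorem contains Dimock's, including his tuned value of $\varepsilon(z)$. It needs no smallness, sign or tuning condition, and it shows that the limit depends neither on $\varepsilon$ nor on the shape of the volume.

The main contribution is the proof, whose one new step is Lemma 2. It uses no expansion, multiscale analysis, correlation inequality or convexity. Its tools are Parseval's identity, Cauchy–Schwarz, a change of variables and a geometric series. It does not describe the renormalization group flow, which [3] obtains along the way.

Reflection of heights is a known device for random surfaces; see Cohen-Alloro and Peled [2]. Surfaces confined between two walls are studied in [1]. To my knowledge, repeated reflection has not been used to compare the confined and unconfined pressures.

## 2. A finite-dimensional integral

Fix a nonempty finite connected $\Lambda$. Put $B=\Lambda\cup\partial\Lambda$ and $b=|B|$, and fix a site $o\in B$. The functions $V$ and $G$ depend only on $\phi|_B$.

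The matrix $C_B=(C(x-y))_{x,y\in B}$ is positive definite, since $1/\lambda>0$. So under $\mu_{C/\varepsilon}$ the vector $\phi|_B$ has density proportional to $e^{-\varepsilon Q}$, where
$$
Q(\phi)=\tfrac12(\phi,C_B^{-1}\phi).
$$
Consequently
$$
Z_\Lambda(g,\varepsilon)=\frac{I_\Lambda(g)}{I_\Lambda(0)},\qquad
I_\Lambda(g)=\int_{\mathbb R^B}e^{G-H}\,d\phi,\qquad
H=V+\varepsilon(Q-V). \tag{3}
$$

For an edge $e=\{x,x+e_j\}$, write $\nabla\phi(e)=\phi(x+e_j)-\phi(x)$. We need only the following standard facts about $Q$.

**Lemma 1.** *Let $\phi\in\mathbb R^B$, and let $\bar\phi$ be its extension by zero to $\mathbb Z^d$. Then*
$$
\sum_{e\subset B}|\nabla\phi(e)|^2\le 2Q(\phi)\le\|\nabla\bar\phi\|_2^2,
\qquad \phi(o)^2\le 2C(0)Q(\phi).
$$

*Proof.* Let $f=C_B^{-1}\phi$, extended by zero, and let $u=C*f$. Then $u=\phi$ on $B$. The $j$th component of $\nabla u$ has Fourier transform $(e^{i\xi_j}-1)\hat f/\lambda$, which is in $L^2$ because $1/\lambda$ is integrable. By Parseval,
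$$
\|\nabla u\|_2^2=(f,C*f)=2Q(\phi),\qquad
(\nabla u,\nabla\bar\phi)=(f,\bar\phi)=2Q(\phi).
$$
The first identity gives the lower bound on $2Q$. The two identities and Cauchy–Schwarz give the upper bound. Finally, Cauchy–Schwarz for the form defined by $C$ gives
$$
\phi(o)^2=(\delta_o,C*f)^2\le C(0)\,(f,C*f). \qquad\square
$$

The sum defining $V$ involves only edges of $B$, each at most twice. Hence $0\le V\le Q$, and
$$
H\ge V,\qquad H\ge\min(1,\varepsilon)\,Q. \tag{4}
$$
In particular, the integrals in (1) and (3) are finite.

## 3. Folding

For an integer $R\ge2$, define
$$
J_{\Lambda,R}(g)=\int_{[0,R]^B}e^{G(\theta)-V(\theta)}\,d\theta .
$$
This is the partition function of a model with bounded spins and finite range interaction. It involves neither $C$ nor $\varepsilon$.

Introduce the constants
$$
A=\sup|g|,\qquad T=4A+3,\qquad
K=2d+\frac{2(1+C(0))T}{\min(1,\varepsilon)},\qquad
\eta_R=\frac{K(4A+\log R)+4d}{R}.
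$$
They do not depend on $\Lambda$, and $\eta_R\to0$ as $R\to\infty$.

**Lemma 2.** *With $I=I_\Lambda(g)$ and $J=J_{\Lambda,R}(g)$,*
$$
e^{-\varepsilon dR^2|\partial\Lambda|}\,J\;\le\; I\;\le\;2R\,e^{\eta_Rb}\,J .
$$

*Proof.* Let $\phi\in[0,R]^B$. By Lemma 1, $Q-V\le\frac12\|\nabla\bar\phi\|_2^2-V$. On the right, the edges inside $\Lambda$ cancel. Every other contributing edge meets $\partial\Lambda$ and contributes at most $R^2/2$. Thus $Q-V\le dR^2|\partial\Lambda|$ on $[0,R]^B$, which gives the lower bound.

For the upper bound, consider the cells
$$
\Gamma_{s,k}=\Big\{\phi\in\mathbb R^B:\ \Big\lfloor\frac{\phi(x)+s}{R}\Big\rfloor=k(x)\text{ for all }x\in B\Big\},
\qquad s\in\{0,\dots,R-1\},\quad k\in\mathbb Z^B,
$$
and the norm
$$
\|\phi\|=|\phi(o)|+\sum_{e\subset B}|\nabla\phi(e)| .
$$
Let $m$ be the number of terms in this norm. Since $B$ has fewer than $db$ edges, $m\le db$. We show that a cell with small $\|k\|$ weighs little more than $J$, that such cells carry at least half of $I$, and that there are few of them.

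**Step 1: fold one cell.** For $\phi\in\Gamma_{s,k}$, set
$$
\theta(x)=\operatorname{dist}\big(\phi(x)+s,\ 2R\mathbb Z\big).
$$
On this cell, $\theta(x)$ equals $(-1)^{k(x)}\phi(x)$ plus a constant determined by $s$ and $k(x)$. So $\phi\mapsto\theta$ is a volume preserving injection of $\Gamma_{s,k}$ into $[0,R]^B$. The distance function is $1$-Lipschitz, so
$$
V(\theta)\le V(\phi)\le H(\phi).
$$

If $k$ takes the same value at $x\in\Lambda$ and at all its neighbors, then $D\theta(x)=\pm D\phi(x)$. Since $g$ is even, $g(D\theta(x))=g(D\phi(x))$. Every other site of $\Lambda$ is an endpoint of an edge with $|\nabla k|\ge1$, so there are at most $2\|k\|$ such sites. Hence $G(\phi)\le G(\theta)+4A\|k\|$, and
$$
\int_{\Gamma_{s,k}}e^{G-H}\,d\phi\le e^{4A\|k\|}J. \tag{5}
$$

**Step 2: discard large energies.** This is the usual tightness estimate (compare [7]). Let $\Omega=\{H\le Tb\}$. Since $H$ is a positive definite quadratic form, scaling gives
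$$
\int e^{-H/2}=2^{b/2}\int e^{-H}\le e^{(1/2+A)b}I.
$$
Therefore
$$
\int_{\Omega^c}e^{G-H}\le e^{(A-T/2)b}\int e^{-H/2}\le e^{-b}I\le \tfrac12 I. \tag{6}
$$

**Step 3: choose where to fold.** Let $\phi\in\Omega$. By $|t|\le1+t^2$, Lemma 1 and (4),
$$
\|\phi\|+m\le 2m+2(1+C(0))Q(\phi)\le Kb .
$$
Put $k_s=\lfloor(\phi+s)/R\rfloor$. For real $\alpha\le\beta$, the difference
$$
\lfloor(\beta+s)/R\rfloor-\lfloor(\alpha+s)/R\rfloor
$$
counts the integers in $(\alpha,\beta]$ congruent to $-s$ modulo $R$. Its sum over $s=0,\dots,R-1$ is therefore at most $\beta-\alpha+1$.

Apply this to the two values of $\phi$ on each edge of $B$, and to the pair $0,\phi(o)$, noting that $\lfloor s/R\rfloor=0$. We get
$$
\sum_{s=0}^{R-1}\|k_s\|\le\|\phi\|+m\le Kb.
$$
So $\|k_s\|\le Kb/R$ for some $s$. In other words, $\Omega$ is covered by the cells $\Gamma_{s,k}$ with $\|k\|\le Kb/R$.

**Step 4: count these cells.** Since $B$ is connected, $k$ is determined by the $m$ integers $k(o)$ and $\nabla k(e)$, $e\subset B$. The number of $k\in\mathbb Z^B$ with $\|k\|\le Kb/R$ is thus at most
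$$
R^{Kb/R}\sum_{k\in\mathbb Z^B}R^{-\|k\|}
\le R^{Kb/R}\Big(\sum_{j\in\mathbb Z}R^{-|j|}\Big)^m
\le R^{Kb/R}e^{4db/R}.
$$
Here we used $\sum_j R^{-|j|}=1+2/(R-1)\le e^{4/R}$.

There are $R$ values of $s$. Using (6) and summing (5) over the cover, we obtain
$$
I\le2\int_\Omega e^{G-H}
\le 2R\cdot R^{Kb/R}e^{4db/R}\cdot e^{4AKb/R}J
=2R\,e^{\eta_Rb}J. \qquad\square
$$

## 4. The limit

The next lemma is the textbook tiling argument for bounded spins (compare [6, Chapter 3]).

**Lemma 3.** *Fix $R$, and let $\Lambda_n$ be as in the theorem. Then $|\Lambda_n|^{-1}\log J_{\Lambda_n,R}(g)$ converges to a finite limit $F_R(g)$, which does not depend on the sequence.*

*Proof.* Let $\theta(x)$, $x\in\mathbb Z^d$, be independent and uniform on $[0,R]$. Then
$$
\log J_{\Lambda,R}(g)=b\log R+a(\Lambda),\qquad
a(\Lambda)=\log\mathbb E\exp\sum_{x\in\Lambda}\Big(g(D\theta(x))-\tfrac14|D\theta(x)|^2\Big).
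$$
Along the sequence $b/|\Lambda_n|\to1$, so it suffices to treat $a(\Lambda_n)$. Each summand has absolute value at most $M=A+dR^2/2$.

Tile $\mathbb Z^d$ by cubes of side $\ell\ge3$, and let $t_n$ be the number of tiles contained in $\Lambda_n$. Any other tile that meets $\Lambda_n$ also meets $\partial\Lambda_n$. Hence $t_n\ell^d/|\Lambda_n|\to1$.

Keep only the summands at the $(\ell-2)^d$ interior sites of each of the $t_n$ tiles. The expectation then factorizes over the tiles. With $a_\ell=a(\{1,\dots,\ell-2\}^d)$, this gives
$$
|a(\Lambda_n)-t_na_\ell|\le M\big(|\Lambda_n|-t_n(\ell-2)^d\big).
$$
So, for any such sequence, the upper and lower limits of $a(\Lambda_n)/|\Lambda_n|$ lie within $M(1-(1-2/\ell)^d)$ of $a_\ell/\ell^d$. Let $\ell\to\infty$. $\square$

**Proof of the theorem.** Since $\partial\Lambda_n$ is nonempty, $|\Lambda_n|\to\infty$. For each fixed $R$, Lemmas 2 and 3 give
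$$
F_R(g)\le\liminf_{n\to\infty}\frac{\log I_{\Lambda_n}(g)}{|\Lambda_n|}
\le\limsup_{n\to\infty}\frac{\log I_{\Lambda_n}(g)}{|\Lambda_n|}
\le F_R(g)+\eta_R .
$$
As $\eta_R\to0$, the upper and lower limits agree and are finite. Their common value is $F(g)=\lim_{R\to\infty}F_R(g)$, which depends neither on $\varepsilon$ nor on the sequence. The same holds for $g=0$. By (3), the theorem follows with $P(g)=F(g)-F(0)$. $\square$

**Remark.** Dimock also proves convergence for the numerator and denominator of (1) separately. This too follows for all real $z$ and all $\varepsilon>0$.

The denominator equals $\prod_{i=1}^b(\varepsilon/h_i)^{1/2}$, where the $h_i$ are the eigenvalues of $H=Q+(\varepsilon-1)(Q-V)$ relative to $Q$. They lie between $1$ and $\varepsilon$. If $\phi$ vanishes on $\partial\Lambda$ and at its neighbors, then $V=\frac12\|\nabla\bar\phi\|_2^2$, so $Q=V$ by Lemma 1. The nonnegative form $Q-V$ therefore has rank at most $(2d+1)|\partial\Lambda|$, and all but that many $h_i$ equal $1$.

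Thus the logarithm of the denominator, divided by $|\Lambda_n|$, tends to $\frac12\log\varepsilon$. For the numerator the limit is $P(g)+\frac12\log\varepsilon$.
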